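\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seq}[1]{\bigl\|\bigl(#1\bigr)\bigr\|_{\ell_p}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{{\sc Direct and inverse theorems for $q$-monotone polynomial approximation}\thanks{{\it AMS classification:} 41A10, 41A25, 41A27, 41A29. {\it Keywords and phrases:} shape preserving approximation, constructive characterization, inverse theorems, Remez-type inequalities, duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $q\in\N$, $k>q$ and $1\le p\le\infty$, we prove that every $q$-monotone function $f$ satisfies
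\[
C^{-1}E^{(q)}_{Ln}(f)_p\le\Omega_{n,k}(f)_p+\Lambda_n(f)_p\le C\bigl(E_n^{(q)}(f)_p+\omega_k^\varphi(f,1/n)_p\bigr).
\]
Here $E_n^{(q)}$ is the error of best $q$-monotone polynomial approximation, $\Omega_{n,k}$ is a local error of approximation by polynomials of degree $<k$, and $\Lambda_n$ measures the failure of a Remez-type inequality for the measure $f^{(q)}$. This characterizes the functions with $E_n^{(q)}(f)_p=O(n^{-\alpha})$, for every $q$ and every $\alpha>0$. In particular, these rates coincide with the unconstrained ones whenever $f^{(q)}$ is reverse doubling.
\end{abstract}

\section{Introduction and main result}

Let $L_p:=L_p[-1,1]$, $1\le p<\infty$, and $L_\infty:=C[-1,1]$, with norms $\norm{\cdot}_p$. For $q\in\N$, a function $f\in L_p$ is called $q$-monotone, $f\in\Delta^{(q)}$, if its distributional derivative
\[
\mu:=f^{(q)}
\]
is a nonnegative measure on $(-1,1)$. Thus $q=1$ and $q=2$ correspond to nondecreasing and convex functions. With $\Pi_n$ standing for the polynomials of degree $\le n$, put
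\[
E_n(f)_p:=\inf_{P\in\Pi_n}\norm{f-P}_p\quad\text{and}\quad E_n^{(q)}(f)_p:=\inf_{P\in\Pi_n\cap\Delta^{(q)}}\norm{f-P}_p .
\]
Let $\omega_k^\varphi$ be the $k$th Ditzian-Totik modulus, where $\varphi(x):=\sqrt{1-x^2}$.

Unconstrained approximation is described by smoothness: for $0<\alpha<k$,
\begin{equation}\label{classical}
E_n(f)_p=O(n^{-\alpha})\iff\omega_k^\varphi(f,t)_p=O(t^\alpha)
\end{equation}
(see \cite[Section 7.2]{dt}). The problem for $E_n^{(q)}$ does not reduce to this. The ratio $E_n^{(q)}(f)_\infty/E_n(f)_\infty$ may be unbounded (Lorentz and Zeller \cite{lz}), and there is no Jackson-type estimate of order $q+2$ (Shvedov \cite{sh}). Still, for $p=\infty$ and $q=1,2$, one may replace $E_n$ by $E_n^{(q)}$ in \eqref{classical}; see the survey \cite{survey}. This is also known for $\alpha<3$ if $(q,p)=(3,\infty)$ \cite{blp}, or if $q=2$ and $p<\infty$ \cite{dhl}. For arbitrary $q$, Kopotun, Leviatan, Prymak and Shevchuk \cite{klps} used positive linear operators to prove
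\begin{equation}\label{omega2}
E_n^{(q)}(f)_\infty\le c\,\omega_2^\varphi(f,1/n)_\infty ,
\end{equation}
which settles the range $\alpha<2$. For $q\ge4$, estimates of higher order are false, even with constants depending on $f$ (Konovalov and Leviatan \cite{kl}, Bondarenko and Prymak \cite{bp}). So something other than smoothness determines the rate, and, as far as we know, no description of the functions admitting a given rate $\alpha\ge2$ has been available.

Our purpose is to identify the missing quantity and to prove matching direct and inverse estimates for each individual function.

For a compact interval $J$, let $\norm{g}_J:=\sup_J|g|$, and let $\lambda J$ be the concentric interval of length $\lambda|J|$. Let $x_j:=-\cos(j\pi/n)$, $0\le j\le n$, $x_{-1}:=-1$ and $x_{n+1}:=1$. We call the intervals $J_j:=[x_{j-1},x_{j+1}]$, $0\le j\le n$, \emph{cells}. Our first quantity is local:
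\[
\Omega_{n,k}(f)_p:=\seq{e_j},\qquad e_j:=\min\bigl\{\norm{f-U}_{L_p(J_j)}: U\in\Pi_{k-1},\ U^{(q)}\ge0\text{ on }J_j\bigr\}.
\]
The second one involves a fixed large number $A$. A pair $(J,I)$ is \emph{admissible} if $J$ is a cell, $I=\lambda J$ with $\lambda\ge A$, and $2I\subset[-1,1]$. Its \emph{defect} is
\begin{equation}\label{defect}
D(J,I):=|I|^{q-1}\sup\Bigl\{\norm{W}_J\,\mu(J)-A\int_IW\,d\mu:\ W\in\Pi_{q-1},\ 0\le W\le1\text{ on }I\Bigr\}.
\end{equation}
We define
\[
\Lambda_n(f)_p:=\sup_{\mathcal F}\Bigl\|\bigl(|I|^{1/p}D(J,I)\bigr)_{(J,I)\in\mathcal F}\Bigr\|_{\ell_p},
\]
where $\mathcal F$ runs over the (possibly empty) families of admissible pairs with pairwise disjoint intervals $I$. For $p=\infty$ this is just the supremum of the defects. A defect is positive when the mass of $\mu$ in $J$ is concentrated near a zero of some nonnegative $W\in\Pi_{q-1}$, and the rest of $I$ does not compensate for this. Note that both definitions use only polynomials of fixed degree.

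The following theorem is proved in Sections~\ref{secdirect} and~\ref{secinverse}.

\begin{theorem}\label{main}
Let $q,k\in\N$, $k>q$, and $1\le p\le\infty$. There is $A_0=A_0(q,k,p)$ such that, for $A\ge A_0$, $f\in\Delta^{(q)}\cap L_p$ and $n>k$,
\begin{equation}\label{direct}
E^{(q)}_{Ln}(f)_p\le C\bigl(\Omega_{n,k}(f)_p+\Lambda_n(f)_p\bigr)
\end{equation}
and
\begin{equation}\label{inverse}
\Omega_{n,k}(f)_p+\Lambda_n(f)_p\le C\bigl(E_n^{(q)}(f)_p+\omega_k^\varphi(f,1/n)_p\bigr),
\end{equation}
where $L\in\N$ and $C$ depend only on $q$, $k$, $p$ and $A$.
\end{theorem}

\begin{remark}
Direct estimates of high order are usually proved by decomposing $f$, following DeVore \cite{dv}. We decompose an extremal functional instead, using a Calder\'on-Zygmund stopping rule similar to that of Fefferman and Phong \cite{fp}. The use of nonnegative test polynomials for lower bounds goes back to Korovkin; compare also \cite{bp}. We do not treat pointwise estimates or the range $p<1$.
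\end{remark}

For power rates, the local term can be eliminated, and we obtain the analog of \eqref{classical} for all $q$ and $\alpha$.

\begin{corollary}\label{char}
Let $f\in\Delta^{(q)}\cap L_p$, $\alpha>0$, $k>\max\{q,\alpha\}$ and $A\ge A_0$. Then
\[
E_n^{(q)}(f)_p=O(n^{-\alpha})\iff\omega_k^\varphi(f,t)_p=O(t^\alpha)\ \text{ and }\ \Lambda_n(f)_p=O(n^{-\alpha}).
\]
\end{corollary}

The condition on $\Lambda_n$ is often easy to check. Put $\gamma:=q-3+1/p$.

\begin{corollary}\label{free}
Let $f\in\Delta^{(q)}\cap L_p$. Suppose that $\mu$ is reverse doubling, that is, for some $B\ge2$,
\begin{equation}\label{rd}
\mu(BJ)\ge2\mu(J)\quad\text{for all sufficiently short intervals $J$ with } BJ\subset(-1,1).
\end{equation}
Then, for every $\alpha>0$,
\[
E_n^{(q)}(f)_p=O(n^{-\alpha})\iff E_n(f)_p=O(n^{-\alpha}).
\]
If $\gamma\le0$, in particular for monotone and convex approximation in any $L_p$, this holds without assumption \eqref{rd}.
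\end{corollary}

Condition \eqref{rd} is satisfied by doubling measures, by the Cantor measure, and by all measures with a monotone density. It is also satisfied for $f=x_+^\beta$ with $\beta>q-1$, so that $E_n^{(q)}(x_+^\beta)_p=O(n^{-\beta-1/p})$ for these $\beta$. In contrast, if $\gamma>0$, the rate drops to exactly $n^{-2}$ at $\beta=q-1$, where $\mu$ is a single atom.

Finally, we determine what smoothness alone guarantees.

\begin{corollary}\label{loss}
Let $\gamma>0$, $f\in\Delta^{(q)}\cap L_p$ and $E_n(f)_p=O(n^{-\alpha})$. Then
\[
E_n^{(q)}(f)_p=\begin{cases}
O(n^{-\alpha}),&0<\alpha<2,\\
O\bigl(n^{-2}(\ln n)^{1/p}\bigr),&\alpha=2,\\
O\bigl(n^{-\max\{2,\alpha-\gamma\}}\bigr),&\alpha>2,
\end{cases}
\]
and the exponent of $n$ cannot be improved for any $\alpha$.
\end{corollary}

Throughout, $1/p+1/p'=1$, $h_j:=|J_j|$ and $\br{i}:=1+|i|$. Positive constants $c$ depend only on $q,k,p$ and on the parameters of the lemma at hand. Constants $C$ may also depend on $A$. We write $a\sim b$ if $c^{-1}a\le b\le ca$, and we abbreviate $\Omega_{n,k}(f)_p$ and $\Lambda_n(f)_p$ to $\Omega$ and $\Lambda$.

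\section{Two-sided estimates for $q$-monotone approximation}

We have $x_j-x_{j-1}\sim h_j$ for $j\ge1$, and $h_j\sim\norm{\varphi}_{J_j}/n\sim\varphi(x)/n+n^{-2}$ for $x\in J_j$. Also,
\begin{equation}\label{geom}
h_i\le c\br{i-j}h_j\quad\text{and}\quad c^{-1}|i-j|h_j\le|x_i-x_j|\le c|i-j|^2h_j .
\end{equation}
In particular, each point lies in at most $c$ of the intervals $3J_j$. If $J_j\subset I$ and $2I\subset[-1,1]$, then the values of $\varphi$ on $I$ are comparable, and so
\begin{equation}\label{even}
h_i\sim h_j\sim\varphi(x)/n\quad\text{whenever } x\in I\text{ and }J_i\cap I\ne\emptyset .
\end{equation}

For $W\in\Pi_r$ and intervals $Y\subset I$, we will often use Markov's inequality and the standard estimates
\begin{equation}\label{poly}
\norm{W}_I\le c(r)\Bigl(\frac{|I|}{|Y|}\Bigr)^r\frac1{|Y|}\int_Y|W|,\qquad\norm{W}_{J_i}\le c(r)\br{i-j}^{2r}\norm{W}_{J_j}.
\end{equation}
Factoring $W$ also shows that
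\begin{equation}\label{zerofree}
\min_Y|W|\ge2^{-r}\norm{W}_Y\quad\text{if no zero of $W$ has its real part in }3Y .
\end{equation}
If $\xi$ is smooth and supported in the interior of $I\subset[-1,1]$, then, for every polynomial $U$,
\begin{equation}\label{test}
\Bigl|\int\xi\,d\mu-\int\xi U^{(q)}\Bigr|\le\norm{\xi^{(q)}}_I\int_I|f-U| .
\end{equation}

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Let $\chi_0:=1$, $\chi_{n+1}:=0$,
\[
\chi_j(x):=\chi\Bigl(\frac{x-x_{j-1}}{x_j-x_{j-1}}\Bigr),\quad1\le j\le n,\qquad\theta_j:=\chi_j-\chi_{j+1},\quad0\le j\le n .
\]
The functions $\theta_j\ge0$ form a partition of unity on $\R$. Each $\theta_j$ vanishes on $[-1,1]\setminus J_j$, equals $1$ on a subinterval of $J_j$ of length $\sim h_j$, and satisfies $|\theta_j^{(s)}|\le ch_j^{-s}$, $s\le q$.

Let $U_j$ be a polynomial for which $e_j$ is attained, and let $\eps_j:=h_j^{-1/p}e_j$. For $1\le j\le n-1$, put $m_j:=\int\theta_j\,d\mu$.

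\begin{lemma}\label{mass}
For $1\le j\le n-1$ and $W\in\Pi_{q-1}$, there is an interval $Y\subset J_j$ on which $\theta_j=1$ and $|W|\ge c^{-1}\norm{W}_{J_j}$, and such that
\[
m_j+h_j\norm{U_j^{(q)}}_{J_j}\le c\mu(Y)+ch_j^{1-q}\eps_j .
\]
In particular, $h_j\norm{U_j^{(q)}}_{J_j}\le cm_j+ch_j^{1-q}\eps_j$.
\end{lemma}

\begin{proof}
Those of $W$ and $U_j^{(q)}$ that are not identically zero have fewer than $k$ zeros in total. Divide the above subinterval, on which $\theta_j=1$, into $5k$ equal parts. For one part $Y$, none of these zeros has its real part in $3Y$. By \eqref{poly} and \eqref{zerofree}, $|W|$ and $U_j^{(q)}$ are comparable on $Y$ to their norms on $J_j$. Now apply \eqref{test} with $U=U_j$. The choice $\xi=\theta_j$ gives $m_j\le h_j\norm{U_j^{(q)}}_{J_j}+ch_j^{1-q}\eps_j$, and a bump function in $Y$ gives $h_j\norm{U_j^{(q)}}_{J_j}\le c\mu(Y)+ch_j^{1-q}\eps_j$.
\end{proof}

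The next lemma, proved in Section~\ref{append}, says that a function with a small $q$th derivative is comparable to a polynomial even near its zeros.

\begin{lemma}\label{prep}
For $q\ge2$ there is $c_*=c_*(q)>0$ with the following property. Suppose that $\psi\in C^{q-2}(\R)$, $\psi^{(q)}$ is a finite signed measure, and $I$ is a compact interval with $|I|^{q-1}|\psi^{(q)}|(I)\le c_*\norm{\psi}_I$. Then there is $W\in\Pi_{q-1}$ such that $|\psi-W|\le|W|/2$ on $I$.
\end{lemma}

\subsection{Two lemmas on polynomials of high degree}

\begin{lemma}\label{glue}
For $r,M\in\N$ and $\eta>0$, there is $L=L(r,M,\eta)\in\N$ with the following property. Let $u=\sum_{j=0}^n\theta_ju_j$ with $u_j\in\Pi_r$, and let $d_j:=\norm{u_j-u_{j-1}}_{[x_{j-1},x_j]}$. Then there is $R\in\Pi_{Ln}$ such that
\[
0\le R-u\le\eta\sum_{j=1}^nd_j\br{i-j}^{-M}\quad\text{on }J_i,\quad0\le i\le n.
\]
\end{lemma}

\begin{proof}
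Denote the last sum by $g_i$, so that $g_j\le\br{i-j}^Mg_i$. Let $s:=M+2r+2$ and $N\ge n$. In the variable $t=\arccos(-x)$, define $H:C[-1,1]\to\Pi_N$ as the convolution with an even generalized Jackson kernel, which has integral $1$ and is bounded by $cN(1+N|t|)^{-s-1}$ on $[-\pi,\pi]$. The function $\chi_j(-\cos t)$ has Lipschitz constant $\le cn$, and is locally constant unless $(j-1)\pi/n\le|t|\le j\pi/n$. Hence
\[
|H\chi_j-\chi_j|+|H\theta_j-\theta_j|\le c(n/N)\br{i-j}^{-s}\quad\text{on }J_i .
\]
We have $u=u_0+\sum_{j\ge1}(u_j-u_{j-1})\chi_j$. Put
\[
R_1:=u_0+\sum_{j\ge1}(u_j-u_{j-1})H\chi_j\quad\text{and}\quad R_2:=\sum_jg_jH\theta_j .
\]
By \eqref{poly}, $|R_1-u|\le c_1(n/N)g_i$ on $J_i$. On the same cell, $\sum_jg_j\theta_j$ lies between $2^{-M}g_i$ and $2^Mg_i$, and differs from $R_2$ by at most $c(n/N)g_i$. So $R:=R_1+2^{M+1}c_1(n/N)R_2\in\Pi_{N+r}$ is as required, if $N/n$ is a sufficiently large constant.
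\end{proof}

The following inequalities are local versions of well known ones (compare \cite{mt}).

\begin{lemma}\label{remez}
Let $g_i>0$ satisfy $g_i\le B\br{i-j}^Bg_j$ for all $i,j$. Then, for $R\in\Pi_n$, $W\in\Pi_r$ and $1\le p\le\infty$,
\begin{align}
\seq{g_ih_i\norm{R'}_{J_i}}&\le c\seq{g_i\norm{R}_{J_i}},\label{bern}\\
\seq{g_i\norm{W}_{J_i}\norm{R}_{J_i}}&\le c\seq{g_ih_i^{-1}\textstyle\int_{J_i}|WR|}.\label{marc}
\end{align}
\end{lemma}

\begin{proof}
The trigonometric polynomial $T(t):=R(-\cos t)$ is reproduced by a smooth de la Vall\'ee Poussin kernel, whose $s$th derivative, $s=1,2$, is bounded by $cn^{s+1}(1+n|t|)^{-B-2}$. Also, $R'(-\cos t)=T'(t)/\sin t$ and $T'(0)=T'(\pi)=0$. Using $s=1$ if $2\le j\le n-2$, and $s=2$ otherwise, we get
\[
h_j\norm{R'}_{J_j}\le c\sum_i\br{i-j}^{-B-2}\norm{R}_{J_i},
\]
and Young's inequality yields \eqref{bern}.

Next, let $W\not\equiv0$ and $0<\tau<1$, and let $Y\subset J_i$ be an interval of length $\tau h_i$ containing a point where $|R|=\norm{R}_{J_i}$. Then $\norm{R}_{J_i}\le\min_Y|R|+\tau h_i\norm{R'}_{J_i}$, and so, by \eqref{poly},
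\[
\norm{W}_{J_i}\norm{R}_{J_i}\le c\tau^{-r-1}h_i^{-1}\int_{J_i}|WR|+\tau h_i\norm{W}_{J_i}\norm{R'}_{J_i}.
\]
Multiply by $g_i$ and take $\ell_p$ norms. For small $\tau$, the last term is absorbed, by \eqref{bern} with the weights $g_i\norm{W}_{J_i}$.
\end{proof}

For a polynomial $P$, put $[P]_{n,s}:=\seq{h_j^{s+1/p}\norm{P^{(s)}}_{J_j}}$. Iterating \eqref{bern}, and using \eqref{marc} with $W=1$ and with $W=\varphi^{2s}$, we obtain
\begin{equation}\label{disc}
[P]_{n,s}\le c(s)\norm{P}_p\quad\text{and}\quad[P]_{n,s}\le c(s)n^{-s}\norm{\varphi^sP^{(s)}}_p,\qquad P\in\Pi_n .
\end{equation}
Let $P_n\in\Pi_n$ be a best unconstrained approximant of $f$ in $L_p$. By \cite[Theorems 7.2.1 and 7.3.1]{dt}, both $\norm{f-P_n}_p$ and $n^{-s}\norm{\varphi^sP_n^{(s)}}_p$ are at most $c(s)\omega_s^\varphi(f,1/n)_p$ for $n>s$. Therefore
\begin{equation}\label{real}
\norm{f-P_n}_p+[P_n]_{n,s}\le c(s)\omega_s^\varphi(f,1/n)_p,\qquad n>s.
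\end{equation}

\subsection{Proof of Theorem~\ref{main}: the direct estimate}\label{secdirect}

Let $\kappa\in(0,1/4)$ be a small number depending only on $q,k,p,A$. The constants $c$ below are independent of $\kappa$ and $A$, and the constants $C$ may depend on both. The number $L$ will be determined by $\kappa$. It suffices to estimate $E:=E^{(q)}_{Ln+q}(f)_p$, and we may assume that $E>0$.

\medskip\noindent
{\bf Step 1: the dual function.}
By the Hahn-Banach theorem, there is a functional $\nu$ of norm $1$ on $L_p$ which is nonnegative on $\Pi_{Ln+q}\cap\Delta^{(q)}$ and satisfies $\nu(f)=-E$. We regard $\nu$ as a measure on $[-1,1]$; it has a density in $L_{p'}$ if $p<\infty$. Since $\nu$ annihilates $\Pi_{q-1}$, the function
\[
\psi(t):=\frac1{(q-1)!}\int_{x>t}(x-t)^{q-1}\,d\nu(x),\quad t\in\R,
\]
vanishes outside $[-1,1]$. Moreover, $\psi^{(q)}=(-1)^q\nu$ on $\R$, and so
\begin{equation}\label{pos}
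\int\psi R\ge0\quad\text{for all }R\in\Pi_{Ln}\text{ that are nonnegative on }[-1,1].
\end{equation}

Let $w_j$ be the norm of the restriction of $\nu$ to $J_j$, so that $\norm{(w_j)}_{\ell_{p'}}\le3$. Put
\[
\sigma_j:=h_j^{1/p}\sum_i\br{i-j}^{-2}w_i,\qquad a_j:=\norm{\psi}_{J_j},\qquad b_j:=h_j^{q-1}\sigma_j .
\]
Then $\sigma_j>0$, and \eqref{geom} and the inequalities of H\"older and Young give
\begin{equation}\label{sigma}
|\nu|(J_j)\le h_j^{1/p}w_j\le\sigma_j,\qquad\sigma_i\le c\br{i-j}^3\sigma_j,\qquad\sum_j\eps_j\sigma_j\le c\Omega .
\end{equation}
Define $T_j\in\Pi_{q-1}$ by the same integral as $\psi$, taken over $x>x_j$. For $s<q$, the quantity $|(\psi-T_j)^{(s)}(t)|$ is at most $|t-x_j|^{q-1-s}$ times the $|\nu|$-measure of the segment joining $t$ and $x_j$. Together with \eqref{geom}, \eqref{poly} and \eqref{sigma}, this implies
\begin{gather}
\norm{\psi-T_j}_{J_j}\le b_j,\qquad\norm{\psi^{(s)}}_{J_j}\le ch_j^{-s}(a_j+b_j),\quad s<q,\label{taylor}\\
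a_i\le c\br{i-j}^{2q+2}(a_j+b_j).\label{growth}
\end{gather}

Let $l:=\lceil\kappa^{-2}\rceil$, and take $L$ from Lemma~\ref{glue} with $r=\max\{k,2l\}$, $M=2q+5$ and $\eta=\kappa^2$. If the function $u$ in that lemma is nonnegative on $[-1,1]$, then so is $R$. Hence \eqref{pos} gives $\int\psi u\ge-\int|\psi|(R-u)$, and by \eqref{growth},
\begin{equation}\label{key}
\int\psi u\ge-c\kappa^2\sum_{j=1}^nd_jh_j(a_j+b_j).
\end{equation}

\medskip\noindent
{\bf Step 2: $\psi$ is almost nonnegative where it is large.}
Let
\[
G:=\{j: b_j<\kappa a_j\}.
\]
If $J_j$ contains $1$ or $-1$, then $a_j\le b_j$, because $\psi$ vanishes outside $[-1,1]$. Thus $G\subset\{2,\dots,n-2\}$. We claim that
\begin{equation}\label{almost}
\psi(x)\ge-c\kappa a_j,\qquad x\in J_j,\quad j\in G.
\end{equation}
Indeed, let $Y:=[x_{j-2},x_{j+2}]$, let $u_i(y):=(1-(y-x)^2/|Y|^2)^l$ if $|i-j|\le1$, and let $u_i:=0$ otherwise. Then $u\ge0$ is supported in $Y$, $u=u_j$ on $J_j$, and
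\[
\int u\ge c^{-1}\kappa h_j,\qquad\int|y-x|u(y)\,dy\le c\kappa^2h_j^2 .
\]
Only $d_{j-1}$ and $d_{j+2}$ are nonzero, and they are at most $1$. Since $\norm{\psi-T_j}_Y\le cb_j$, we have $|\psi(y)-\psi(x)|\le ca_j(|y-x|/h_j+\kappa)$ on $Y$. Now \eqref{key} gives
\[
-c\kappa^2h_ja_j\le\int\psi u\le(\psi(x)+c\kappa a_j)\int u,
\]
which proves \eqref{almost}.

\medskip\noindent
{\bf Step 3: removing the other cells.}
For $j\in G$, let $v_j:=\int\theta_j|\psi|\,d\mu$, and put
\[
V:=\sum_{j\in G}v_j\quad\text{and}\quad S:=\sum_{j\in G}a_jm_j .
\]
Both sums are finite. We show that
\begin{equation}\label{first}
\nu(f)\ge V-c\kappa S-C\Omega .
\end{equation}
Write $\nu=\sum_j\nu_j$, where $\nu_j:=(-1)^q(\theta_j\psi)^{(q)}$ is supported in $J_j$. For $j\in G$, integration by parts and \eqref{almost} give
\begin{equation}\label{good}
\nu_j(f)=\int\theta_j\psi\,d\mu\ge v_j-c\kappa a_jm_j .
\end{equation}
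(To justify the equality, mollify $f$. The function $\psi$ is continuous unless $q=1$ and $p=\infty$, and in that case it has countably many jumps while $\mu$ has no atoms.)

By the Leibniz rule, \eqref{sigma} and \eqref{taylor}, the functional $\nu_j$ has norm at most $ch_j^{1-q-1/p}(a_j+b_j)$. Consequently,
\begin{equation}\label{bad}
\Bigl|\nu_j(f)-\int\psi\theta_jU_j^{(q)}\Bigr|=|\nu_j(f-U_j)|\le C\eps_j\sigma_j,\qquad j\notin G.
\end{equation}
We apply \eqref{key} with $u_j:=U_j^{(q)}$ for $j\notin G$, and $u_j:=0$ for $j\in G$. Then $u\ge0$ on $[-1,1]$. If $j-1$ and $j$ both belong to $G$, then $d_j=0$. In all other cases, $a_j+b_j\le Cb_j$ by \eqref{growth}. Since $U_{j-1}$ and $U_j$ both approximate $f$ on $[x_{j-1},x_j]$,
\[
\norm{U_j^{(q)}-U_{j-1}^{(q)}}_{[x_{j-1},x_j]}\le ch_j^{-q}(\eps_{j-1}+\eps_j).
\]
This bounds $d_j$ if neither index belongs to $G$. If exactly one index $i\in\{j-1,j\}$ belongs to $G$, then Lemma~\ref{mass} gives
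\[
d_j\le ch_j^{-q}(\eps_{j-1}+\eps_j)+cm_i/h_j,
\]
and we also have $a_j+b_j\le ca_i$. Therefore $\sum_jd_jh_j(a_j+b_j)\le C\Omega+cS$. Combining this with \eqref{key}, \eqref{good} and \eqref{bad}, we get \eqref{first}.

\medskip\noindent
{\bf Step 4: flat intervals.}
It remains to prove that
\begin{equation}\label{second}
S\le cAV+cA\kappa^{1/q}S+C(\Omega+\Lambda).
\end{equation}
Indeed, for small $\kappa$ this gives $S\le cAV+C(\Omega+\Lambda)$, and then \eqref{first} yields
\[
-E=\nu(f)\ge(1-cA\kappa)V-C(\Omega+\Lambda)\ge-C(\Omega+\Lambda).
\]

Let $G_1$ consist of all $j\in G$ such that $|\psi|\ge2^{-q-1}a_j$ on $J_j$. Clearly,
\begin{equation}\label{g1}
a_jm_j\le cv_j,\qquad j\in G_1 .
\end{equation}
If $q=1$, then $G=G_1$ by \eqref{taylor}, and we are done. So let $q\ge2$, in which case $\psi\in C^{q-2}(\R)$.

Let $\sigma:=\sum_j\sigma_jh_j^{-1}\mathbf 1_{J_j}$ and $\sigma(I):=\int_I\sigma$. Then $\norm{\sigma}_{p'}\le c$, and $\sigma_i\le\sigma(I)$ if $J_i\subset I$. Suppose that a compact interval $I\subset\R$ contains a cell. Every cell that meets $I$ is at most two indices away from a cell contained in $I$, and so $|\nu|(I)\le c\sigma(I)$ by \eqref{sigma}. We call such an interval \emph{flat} if
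\begin{equation}\label{flat}
|I|^{q-1}\sigma(I)\le\kappa^2\norm{\psi}_I .
\end{equation}
Since $\kappa$ is small, Lemma~\ref{prep} provides, for each flat $I$, a nonzero $W\in\Pi_{q-1}$ with
\begin{equation}\label{comp}
|\psi-W|\le|W|/2\quad\text{on }I .
\end{equation}
This has three consequences.
\begin{enumerate}
\item[(a)] $I\subset[-1,1]$, because $\psi$ has only finitely many zeros in $I$.
\item[(b)] If $J_i\subset I$, then $i\in G$. Indeed, by \eqref{poly},
\[
a_i\ge c^{-1}(h_i/|I|)^{q-1}\norm{\psi}_I\ge c^{-1}\kappa^{-2}b_i .
\]
\item[(c)] At most $c$ cells $J_i\subset I$ have $i\notin G_1$. Indeed, by \eqref{zerofree}, for such a cell $3J_i$ contains the real part of a zero of $W$.
\end{enumerate}

Let $G_2$ consist of all $j\in G\setminus G_1$ for which $4AJ_j$ is not flat. For these $j$ we have $a_j\le Cb_j$, by \eqref{geom} and \eqref{sigma}. Apply Lemma~\ref{mass} to the polynomial $T_j$. Since $\norm{\psi-T_j}_{J_j}\le\kappa a_j$, we have $|\psi|\ge c^{-1}a_j$ on the resulting interval $Y$. Hence
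\begin{equation}\label{g2}
a_jm_j\le cv_j+C\eps_j\sigma_j,\qquad j\in G_2 .
\end{equation}

Let $G_3:=G\setminus(G_1\cup G_2)$. For $j\in G_3$, (a) and continuity give an interval $I_j=\lambda_jJ_j$, $\lambda_j\ge A$, such that $4I_j$ satisfies \eqref{flat} with equality. By (a), the pair $(J_j,I_j)$ is admissible.

Each point $x$ lies in at most $c$ of the intervals $4I_j$, $j\in G_3$. To see this, consider those of them that contain $x$ and have their centers to the left of $x$ or at $x$. The one with the leftmost center contains all these centers. By (c), a flat interval contains the centers of at most $c$ cells with indices in $G_3$. The same argument applies on the right.

\medskip\noindent
{\bf Step 5: the use of the defect.}
Fix $j\in G_3$, and let $W$ satisfy \eqref{comp} on $4I_j$. By \eqref{even}, the cells that meet $2I_j$ have lengths $\sim h_j$. If $A_0$ is large enough, they lie in $4I_j$, and their indices belong to $G$ by (b). Put $\tau:=\kappa^{1/q}$ and
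\[
\widetilde W(x):=\frac1{\tau h_j}\int_x^{x+\tau h_j}W(y)\,dy,
\]
so that $\widetilde W\in\Pi_{q-1}$. Let $x\in I_j\cap J_i$, and note that $\norm{W}_{J_i}\sim a_i$. The interval $[x,x+\tau h_j]\subset2I_j$ meets only cells at most $c$ indices away from $J_i$. On this interval $W\ge-c\kappa a_i$, by \eqref{growth}, \eqref{almost} and \eqref{comp}, while the mean value of $|W|$ is at least $c^{-1}\tau^{q-1}a_i$, by \eqref{poly}. Using also Markov's inequality, we obtain
\[
\widetilde W(x)\ge(c^{-1}\tau^{q-1}-c\tau^q)a_i\ge0\quad\text{and}\quad|\widetilde W(x)-W(x)|\le c\tau a_i .
\]
It follows that $0\le\widetilde W\le2|\psi|+c\tau\sum_ia_i\theta_i$ on $I_j$, and that $\norm{\widetilde W}_{J_j}\ge a_j/2$. By the equality in \eqref{flat},
\[
\norm{\widetilde W}_{I_j}\le2\norm{\psi}_{4I_j}\le C|I_j|^{q-1}\sigma(4I_j).
\]
Substituting $\widetilde W/\norm{\widetilde W}_{I_j}$ into \eqref{defect} and writing $D_j:=D(J_j,I_j)$, we get
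\begin{equation}\label{g3}
\begin{split}
a_jm_j\le2\norm{\widetilde W}_{J_j}\mu(J_j)&\le2A\int_{I_j}\widetilde W\,d\mu+C\sigma(4I_j)D_j\\
&\le cA\sum_{i:\,J_i\subset4I_j}(v_i+\tau a_im_i)+C\sigma(4I_j)D_j .
\end{split}
\end{equation}
We sum over $j\in G_3$. Since the intervals $4I_j$ have bounded overlap, the first terms contribute at most $cA(V+\tau S)$. For the same reason, these intervals split into at most $c$ families of pairwise disjoint ones, whence
\[
\sum_{j\in G_3}\sigma(4I_j)D_j\le\norm{\sigma}_{p'}\Bigl\|\sum_{j\in G_3}D_j\mathbf 1_{4I_j}\Bigr\|_p\le c\Lambda .
\]
Thus \eqref{g1}, \eqref{g2} and \eqref{g3} give \eqref{second}, and \eqref{direct} is proved.\qed

\subsection{Proof of Theorem~\ref{main}: the inverse estimate}\label{secinverse}

For any polynomial $P$, let $\delta_j(P):=\norm{\min\{P^{(q)},0\}}_{J_j}$. Its Taylor polynomial of degree $k-1$ at $x_j$ becomes $q$-monotone on $J_j$ after we add $(\delta_j(P)+h_j^{k-q}\norm{P^{(k)}}_{J_j})(x-x_j)^q$. Therefore
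\begin{equation}\label{local}
\Omega\le c\norm{f-P}_p+c[P]_{n,k}+c\seq{h_j^{q+1/p}\delta_j(P)}.
\end{equation}
Now let $P\in\Pi_n\cap\Delta^{(q)}$ be a best $q$-monotone approximant of $f$. By \eqref{disc} and \eqref{real},
\begin{equation}\label{pk}
[P]_{n,k}\le c\norm{P-P_n}_p+[P_n]_{n,k}\le c\bigl(E_n^{(q)}(f)_p+\omega_k^\varphi(f,1/n)_p\bigr).
\end{equation}
Since $\delta_j(P)=0$, this proves the required bound for $\Omega$.

To estimate $\Lambda$, put $Q:=P^{(q)}\ge0$ and
\[
t_j:=\sum_i\br{i-j}^{-2}h_i^{k+1/p}\norm{P^{(k)}}_{J_i},
\]
so that $\seq{t_j}\le c[P]_{n,k}$. Taylor's formula for $Q$ at $x_j$, \eqref{geom} and \eqref{poly} give
\begin{equation}\label{qgrowth}
\norm{Q}_{J_i}\le c\br{i-j}^{3k+1}\bigl(\norm{Q}_{J_j}+h_j^{-q-1/p}t_j\bigr).
\end{equation}

Fix an admissible pair $(J_j,I)$, $I=\lambda J_j$, and $W\in\Pi_{q-1}$ with $0\le W\le1$ on $I$. Let $\rho_i$ be the distance from $i$ to the set of indices of the cells that meet $\frac14I$, and put
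\[
\Sigma:=\sum_i(1+\rho_i)^{-6k-1}h_i\norm{W}_{J_i}\norm{Q}_{J_i}.
\]
If $A_0$ is large and $J_i\not\subset\frac12I$, then \eqref{even} shows that $\rho_i\sim|i-j|\ge c^{-1}\lambda$. We apply \eqref{marc} in $\ell_1$, and estimate the terms with $J_i\not\subset\frac12I$ by \eqref{geom}, \eqref{poly} and \eqref{qgrowth}. These three inequalities lose at most a factor $\br{i-j}^{5k}$, and so
\[
\Sigma\le c\int_{\frac12I}WQ+c\lambda^{-q}h_j\norm{W}_{J_j}\bigl(\norm{Q}_{J_j}+h_j^{-q-1/p}t_j\bigr).
\]
The product $h_j\norm{W}_{J_j}\norm{Q}_{J_j}$ is one of the terms of $\Sigma$. Since $\lambda\ge A_0$ is large, it can be absorbed, and we get
\begin{equation}\label{Sig}
\Sigma\le c\int_{\frac12I}WQ+c\lambda^{-q}h_j^{1-q-1/p}t_j .
\end{equation}

Let $\overline W(x)$ be the mean value of $W$ on $[x-h_j,x+h_j]$. Then $\overline W\in\Pi_{q-1}$, $\overline W\ge c^{-1}\norm{W}_{J_j}$ on $J_j$, and $0\le\overline W\le\min\{1,c\norm{W}_{J_i}\}$ on $\frac14I\cap J_i$. Take smooth cutoff functions $0\le\xi_1,\xi_2\le1$ on the scale $|I|$, where $\xi_1=1$ on $\frac18I$ and is supported inside $\frac14I$, and $\xi_2=1$ on $\frac12I$ and is supported inside $I$. The $q$th derivatives of $\xi_1\overline W$ and $\xi_2W$ are bounded by $c|I|^{-q}$. So, with $z:=|I|^{-q}\int_I|f-P|$, \eqref{test} yields
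\[
\norm{W}_{J_j}\mu(J_j)\le c\int\xi_1\overline W\,d\mu\le c\Sigma+cz
\quad\text{and}\quad
\int_{\frac12I}WQ\le\int\xi_2WQ\le\int_IW\,d\mu+cz .
\]
Together with \eqref{Sig}, this gives
\[
\norm{W}_{J_j}\mu(J_j)\le c_0\int_IW\,d\mu+cz+c\lambda^{-q}h_j^{1-q-1/p}t_j ,
\]
where $c_0$ is independent of $A$. If $A_0\ge c_0$, we conclude that
\[
|I|^{1/p}D(J_j,I)\le c\norm{f-P}_{L_p(I)}+ct_j .
\]
Disjoint intervals $I$ correspond to different $j$. Hence $\Lambda\le c\norm{f-P}_p+c[P]_{n,k}$, and \eqref{inverse} follows from \eqref{pk}.\qed

\section{Applications}

We begin with estimates of the two quantities in Theorem~\ref{main}.

\begin{lemma}\label{omegarate}
If $f\in\Delta^{(q)}\cap L_p$, $E_n(f)_p=O(n^{-\alpha})$ and $k>\max\{q,\alpha\}$, then $\Omega_{n,k}(f)_p=O(n^{-\alpha})$.
\end{lemma}

\begin{proof}
By \eqref{classical} and \eqref{real}, $[P_n]_{n,s}=O(n^{-\alpha})$ for each $s>\alpha$. Let $\delta_j:=\delta_j(P_n)$. In view of \eqref{local}, we need to show that $\seq{h_j^{q+1/p}\delta_j}=O(n^{-\alpha})$. Put $R_N:=P_{2N}-P_N$. Since $f=P_n+R_n+R_{2n}+\cdots$ and $\mu\ge0$,
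\begin{equation}\label{series}
\delta_j\le\sum_{N=n,2n,4n,\dots}\norm{R_N^{(q)}}_{J_j}.
\end{equation}

First consider $2\le j\le n-2$. Suppose that $\alpha\ge q+2$. The cells of order $2N$ that meet $J_j$ have lengths $\sim h_jn/N$. So, by \eqref{disc}, the contribution of $R_N$ to the required norm is at most $c(N/n)^{q+1/p}[R_N]_{2N,q}=O((N/n)^{q+1/p}N^{-\alpha})$. These contributions sum to $O(n^{-\alpha})$.

If $\alpha<q+2$, apply \eqref{test} to a nonnegative bump of width $\sim h_j$, symmetric about a point of $J_j$ and supported in $Y:=[x_{j-2},x_{j+2}]$. The linear term in the Taylor expansion of $P_n^{(q)}$ at that point integrates to zero. Hence
\[
\delta_j\le ch_j^{-q-1/p}\norm{f-P_n}_{L_p(Y)}+ch_j^2\norm{P_n^{(q+2)}}_Y ,
\]
and it remains to recall that $[P_n]_{n,q+2}=O(n^{-\alpha})$.

For the other four cells, $h_j\sim n^{-2}$, and we use the Markov-Nikolskii inequality $\norm{R^{(s)}}_\infty\le cN^{2s+2/p}\norm{R}_p$, $R\in\Pi_N$. If $\alpha>2q+2/p$, then \eqref{series} gives $\delta_j=O(n^{2q+2/p-\alpha})$, as required. Otherwise, a dyadic decomposition of $P_n$ gives $\norm{P_n^{(q+1)}}_\infty=O(n^{2q+2+2/p-\alpha})$. The same bound for $\delta_j$ then follows from
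\[
\delta_j\le ch_j^{-q-1/p}\norm{f-P_n}_{L_p(J_j)}+h_j\norm{P_n^{(q+1)}}_{J_j},
\]
which is obtained from \eqref{test} with a bump in $J_j$.
\end{proof}

\begin{lemma}\label{dbound}
Let $A_0$ be sufficiently large, and let $(J_j,I)$, $I=\lambda J_j$, be admissible. Then $\lambda\le cn$, and
\begin{align}
|I|^{1/p}D(J_j,I)&\le c\lambda^{-2}\inf_{U\in\Pi_{q-1}}\norm{f-U}_{L_p(I)},\label{d1}\\
|I|^{1/p}D(J_j,I)&\le c\lambda^\gamma(e_{j-1}+e_j+e_{j+1}).\label{d2}
\end{align}
In particular, $\Lambda\le cn^{\max\{\gamma,0\}}\Omega$.
\end{lemma}

\begin{proof}
At the center $x$ of $I$ we have $|I|\le\varphi^2(x)$, so $\lambda\le cn$ by \eqref{even}. Let $W$ be as in \eqref{defect}. Since $0\le W\le1$ and $|W''|\le c|I|^{-2}$ on $I$, Taylor's formula gives $|W'|\le c\sqrt W/|I|$ on $\frac12I$. Therefore
\[
\norm{W}_{J_j}\le2\min_{J_j}W+c\lambda^{-2}.
\]
If $\norm{W}_{J_j}\le4\min_{J_j}W$, the expression in \eqref{defect} is not positive. So we may assume that $\norm{W}_{J_j}\le c\lambda^{-2}$. By \eqref{test}, $\mu(J_j)\le c|I|^{-q}\int_I|f-U|$ for $U\in\Pi_{q-1}$, and \eqref{d1} follows.

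Next, $\mu(J_j)\le m_{j-1}+m_j+m_{j+1}$, and the three corresponding cells lie in $I$. Lemma~\ref{mass} and \eqref{poly} yield
\[
\norm{W}_{J_j}\mu(J_j)\le c\int_IW\,d\mu+c\lambda^{-2}h_j^{1-q}(\eps_{j-1}+\eps_j+\eps_{j+1}),
\]
which gives \eqref{d2} for large $A_0$.
\end{proof}

\subsection{Proof of Corollaries~\ref{char} and~\ref{free}}

In Corollary~\ref{char}, necessity follows from $E_n\le E_n^{(q)}$, \eqref{classical} and \eqref{inverse}. Sufficiency follows from \eqref{classical}, Lemma~\ref{omegarate} and \eqref{direct}, since $E_n^{(q)}$ is nonincreasing in $n$.

If $\gamma\le0$, then $\Lambda\le c\Omega$ by Lemma~\ref{dbound}, and Corollary~\ref{free} follows from Lemma~\ref{omegarate} and \eqref{direct}.

Now assume \eqref{rd}, and take $A\ge\max\{A_0,B^{3q}\}$. It suffices to show that $\Lambda_n(f)_p=0$ for large $n$. Let $(J,I)$ be admissible, $J=[y-h,y+h]$, and let $W\not\equiv0$ be as in \eqref{defect}. One of the $q$ disjoint annuli
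\[
\{\zeta\in\mathbb C: B^{i-2}h<|\zeta-y|\le B^{i+1}h\},\qquad i=2,5,\dots,3q-1,
\]
contains no zero of $W$. For this $i$, let $Z:=B^iJ\setminus B^{i-1}J\subset I$. Then $|x'-\zeta|\le4|x-\zeta|$ for all $x'\in J$, $x\in Z$ and all zeros $\zeta$ of $W$. Hence $\norm{W}_J\le4^{q-1}W$ on $Z$. For large $n$, \eqref{rd} gives $\mu(Z)\ge\mu(B^{i-1}J)\ge\mu(J)$. Therefore $\norm{W}_J\,\mu(J)\le4^{q-1}\int_IW\,d\mu$, and $D(J,I)=0$.\qed

\subsection{Proof of Corollary~\ref{loss}}

Here $q\ge3$. Fix $k>\max\{q,\alpha\}$. By Lemmas~\ref{omegarate} and~\ref{dbound}, $\Omega=O(n^{-\alpha})$ and $\Lambda=O(n^{\gamma-\alpha})$.

Let $1\le r\le q$, and let $g^{(r-1)}$ be locally absolutely continuous. Taking a Taylor polynomial of $g$ for $U$ in \eqref{d1} and using \eqref{even}, we get
\begin{equation}\label{kfun}
|I|^{1/p}D(J,I)\le c\lambda^{-2}\bigl(\norm{f-g}_{L_p(I)}+(\lambda/n)^r\norm{\varphi^rg^{(r)}}_{L_p(I)}\bigr).
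\end{equation}
By \cite[Theorem 2.1.1]{dt}, $\inf_g(\norm{f-g}_p+t^r\norm{\varphi^rg^{(r)}}_p)\sim\omega_r^\varphi(f,t)_p$ for small $t$. For $r=3$ this is $O(t^\beta)$ with $\beta:=\min\{\alpha,5/2\}$. Group the pairs of a family $\mathcal F$ according to $2^s\le\lambda<2^{s+1}$, and choose one $g$ for each group. This gives
\[
\Lambda=O\Bigl(\bigl\|\bigl(4^{-s}(2^s/n)^\beta\bigr)_{1\le2^s\le cn}\bigr\|_{\ell_p}\Bigr).
\]
The right-hand side is $O(n^{-\alpha})$, $O(n^{-2}(\ln n)^{1/p})$ or $O(n^{-2})$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. All the upper estimates now follow from \eqref{direct}.

We turn to sharpness. For $\alpha<2$, take $f=\pm(1+x)^{\alpha/2-1/p}$, multiplied by $\ln(1+x)$ if the exponent is zero, with the sign that makes it $q$-monotone. Then $\omega_k^\varphi(f,t)_p$ is of exact order $t^\alpha$ (see \cite[Section 3.4]{dt}), so by \eqref{classical} even $E_n(f)_p$ has no better exponent.

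For $2\le\alpha\le2+\gamma$, take $f=x_+^{q-1}$ (compare \cite{bp}). Then $\omega_k^\varphi(f,t)_p=O(t^{2+\gamma})$. Choosing $J\ni0$, $|I|=1/2$ and $W=x^2$, we see that $\Lambda\ge c^{-1}n^{-2}$ for large $n$. By \eqref{inverse}, $E_n^{(q)}(f)_p\ge C^{-1}n^{-2}$ for large $n$.

Let $\alpha>2+\gamma$. Take $F\in C^\infty(\R)$ vanishing on $(-\infty,-\tau]$, such that $F^{(q)}$ is an even nonnegative bump of integral $1$ supported in $[-\tau,\tau]$. Put $n_i:=2^{i^2}$ and
\[
f(x):=\sum_{i\ge2}n_i^{1/p-\alpha}F\bigl(n_i(x-2^{-i})\bigr).
\]
The series converges uniformly. The classical $k$th $L_p$ modulus of its $i$th term is $O(n_i^{-\alpha}\min\{(n_it)^k,(n_it)^{2+\gamma}\})$. These bounds sum to $O(t^\alpha)$, and so $E_n(f)_p=O(n^{-\alpha})$.

For $n=n_i$ with $i$ large, choose $J\ni2^{-i}$, $|I|=2^{-i-2}$ and $W=(x-2^{-i})^2/|I|^2$. If $\tau$ is small, then $\mu(I)=n^{2+\gamma-\alpha}\le2\mu(J)$, and
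\[
\norm{W}_J\ge c^{-1}(n|I|)^{-2},\qquad\int_IW\,d\mu\le\tau^2(n|I|)^{-2}\mu(I).
\]
Fixing $\tau$ so that $A\tau^2$ is small, we get $\Lambda\ge c^{-1}|I|^\gamma n^{\gamma-\alpha}=n^{\gamma-\alpha-o(1)}$. By \eqref{inverse}, $E_n^{(q)}(f)_p\ge n^{\gamma-\alpha-o(1)}$ along the sequence $n_i$.\qed

\begin{remark}
For $q\ge2$, estimate \eqref{kfun} with $r=2$ gives $\Lambda\le c\omega_2^\varphi(f,1/n)_p$. Linear Taylor polynomials of $P_n$ and \eqref{real} give the same bound for $\Omega$. Thus \eqref{direct}, together with Whitney's inequality for small degrees, also extends \eqref{omega2} to all $1\le p\le\infty$.
\end{remark}

\section{Appendix: a preparation lemma}\label{append}

Lemma~\ref{prep} is an elementary substitute for the Weierstrass-Malgrange preparation theorem under minimal smoothness. We look for a polynomial that interpolates $\psi$ at the projections of its own zeros.

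\begin{proof}[Proof of Lemma~\ref{prep}]
We may assume that $I=[-1,1]$ and $\norm{\psi}_I=1$. Write $\psi=T+g$, where $T\in\Pi_{q-1}$ and $|g^{(s)}|\le cc_*$ a.e.\ on $I$ for $0\le s\le q-1$. If $c_*$ is small, then all polynomials in
\[
\mathcal B:=\{W\in\Pi_{q-1}:\norm{W-T}_I\le1/4\}
\]
satisfy $\norm{W}_I\ge1/2$.

For $\zeta\in\mathbb C$, let $\zeta^*$ be the point of $I$ nearest to $\zeta$. Put $z(\zeta):=\min\{1,2/|\zeta|\}\,\zeta^*$ and $z(\infty):=0$. Then $z$ maps the Riemann sphere continuously into $I$, and
\[
|x-z(\zeta)|\le6\,\frac{|x-\zeta|}{1+|\zeta|},\qquad x\in I,
\]
where the fraction is understood to be $1$ if $\zeta=\infty$.

Let $\zeta_1,\dots,\zeta_{q-1}$ be the zeros of $W\in\mathcal B$, with $\infty$ counted $q-1-\deg W$ times, and let $z_i:=z(\zeta_i)$. We have $|W(x)|=a\prod_i|x-\zeta_i|/(1+|\zeta_i|)$. Here $a\ge\norm{W}_I\ge1/2$, because each fraction is at most $1$ on $I$. Hence
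\begin{equation}\label{prod}
\prod_{i=1}^{q-1}|x-z_i|\le c|W(x)|,\qquad x\in I .
\end{equation}

Let $H_W\in\Pi_{q-2}$ be the Hermite interpolant of $g$ at $z_1,\dots,z_{q-1}$. The unordered collection of these nodes depends continuously on $W$, and $g\in C^{q-2}$. So Newton's formula shows that $H_W$ depends continuously on $W$, and that $\norm{H_W}_I\le cc_*$. For small $c_*$, the map $W\mapsto T+H_W$ takes $\mathcal B$ into itself, and by Brouwer's theorem it has a fixed point $W$. For this $W$, the interpolation remainder formula and \eqref{prod} give
\[
|\psi(x)-W(x)|=|g(x)-H_W(x)|\le cc_*\prod_{i=1}^{q-1}|x-z_i|\le cc_*|W(x)|,\qquad x\in I.
\]
It remains to choose $c_*$ so that $cc_*\le1/2$.
\end{proof}

\end{document}
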